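# Dissipative barriers can hide the essential spectrum: the exact decay threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-\Delta+V+iW$, where the barrier $W\ge0$ tends to zero at infinity. Do the Dirichlet truncations of $H$ approximate every point of its spectrum? The answer is known to be yes for $W\in L^1\cap L^\infty$ in dimension one and for suitable $L^p$ barriers in higher dimensions. We show that in general it is no, in every dimension. For nonincreasing $w$, the bound $W(x)\le w(|x|)$ guarantees approximation if and only if $\int_1^\infty w(r)\,dr/r<\infty$. For $d\ge2$ we give an explicit example in which $\sigma(H)\supset[0,\infty)$ while the spectra on expanding cubes escape to infinity. The positive result holds for complex $W$ and general Galerkin spaces.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be open, and let $V\in L^1_{\rm loc}(\Omega)$ be real and bounded below. Let $A=-\Delta+V$ be the Dirichlet operator; its form domain $\mathcal Q$ is the closure of $C_c^\infty(\Omega)$ in the form norm. Let $H=A+iW$, defined as a form sum. For a bounded open set $D\subset\Omega$, let $H_D$ be the Dirichlet truncation to $D$. An *exhaustion* is an increasing sequence of bounded open sets with union $\Omega$.

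A point $\lambda\in\sigma(H)$ is *visible* to a sequence of approximations $H_n$ if $\operatorname{dist}(\lambda,\sigma(H_n))\to0$. When $W=0$, every spectral point is visible along every exhaustion. The dissipative barrier method [10, 14] adds a term $iW$, with $W\ge0$, to lift eigenvalues away from spectral pollution. A bounded barrier that vanishes at infinity does not change the essential spectrum. Can it make the essential spectrum invisible?

### Previous results

The question goes back to Marletta and Naboko; see [2, §1.1] for its history. They proved visibility for $d=1$ and $0\le W\in L^1\cap L^\infty$ [9].

The best previous result in higher dimensions is due to Colbrook and Marletta [2], who solved the $L^p$ version, known as the graveyard problem. They assume $0\le W\in L^p$, with $1<p<\infty$ if $d=2$ and $d/2\le p<\infty$ if $d\ge3$. They prove that the essential spectrum is visible, and that the discrete spectrum is visible if unique continuation holds. Their proof uses a Schatten-class inequality of Gil'.

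These results leave general decaying barriers undecided. We know of no earlier example of invisibility for Dirichlet truncations of a Schrödinger operator with such a barrier.

### New results

We write $\operatorname{Re}\sigma\ge M$ to mean $\sigma\subset\{\operatorname{Re}\lambda\ge M\}$.

**Theorem 1 (exact threshold).** *Let $d\ge1$, $\Omega=\mathbb R^d$, and let $w:[0,\infty)\to[0,\infty)$ be nonincreasing.*

*(a) Suppose $\int_1^\infty w(r)\,dr/r<\infty$. Then for every $V$, every measurable $W$ with $|W(x)|\le w(|x|)$, and every exhaustion, all of $\sigma(H)$ is visible.*

*(b) Suppose $\int_1^\infty w(r)\,dr/r=\infty$, and let $M>0$. Then there are bounded real $V,W\in C^\infty(\mathbb R^d)$, with $0\le W(x)\le w(|x|)$ and $W(x)\to0$ at infinity, and numbers $R_n\uparrow\infty$, such that*
$$[0,\infty)\subset\sigma(H),\qquad \operatorname{Re}\sigma\big(H_{(-R_n,R_n)^d}\big)\ge M\quad\text{for all }n.$$

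For $d\ge2$ there are explicit examples that need no special sequence of radii. Given a complex potential $q$, we put $V=\operatorname{Re}q$ and $W=\operatorname{Im}q$. Logarithms and powers take their principal values.

**Theorem 2 (explicit examples).** *Let $d\ge2$. In each case below, $q$ is real-analytic on $\mathbb R^d$, $V$ is bounded below,*
$$0<W(x)\le C\big(\log(2+|x|)\big)^{-\alpha},\qquad\text{and}\qquad[0,\infty)\subset\sigma(H).$$

*(a) Let $0<\alpha\le1$, $\rho=1+\sqrt{1+|x|^2}$, and*
$$q(x)=\frac{\log(\rho-x_1-ix_2)+i\pi/2}{(\log\rho)^\alpha}.$$
*Let $\lambda$ be an eigenvalue of the truncation to any ball $\{|x|<R\}$. If $\alpha=1$, then $0\le V\le2$ and $\operatorname{Re}\lambda>1$. If $\alpha<1$, then*
$$\operatorname{Re}\lambda>0,\qquad\operatorname{Im}\lambda\ge\frac\pi2(\operatorname{Re}\lambda)^{-\alpha/(1-\alpha)},$$
*so no real number is a limit of such eigenvalues.*

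*(b) Let $0<\alpha<1$, $x=(x',x_d)$, $b=\log(e+|x'|^2)$, and*
$$q(x)=\big(b+\log(x_d+i)\big)^{1-\alpha}-b^{1-\alpha}.$$
*Then $\operatorname{Re}\sigma(H_{(-R,R)^d})\ge c(\log R)^{1-\alpha}$ for some $c>0$ and all large $R$. Thus the entire spectrum is invisible.*

The positive result holds in greater generality. Let $W:\Omega\to\mathbb C$ be measurable and put $\mu(y)=|\{|W|>y\}|$. Assume
$$\int_{\{|W|>1\}}|W|^p<\infty,\qquad\int_0^1\log(1+\mu(y))\,dy<\infty,\tag{1}$$
where $p=1$ if $d=1$, $p>1$ is arbitrary if $d=2$, and $p=d/2$ if $d\ge3$.

Let $\mathcal L_n$ be closed subspaces of $\mathcal Q$, each compactly embedded in $L^2$, such that $\operatorname{dist}_{\mathcal Q}(u,\mathcal L_n)\to0$ for all $u\in\mathcal Q$. Restricting the forms of $A$ and $H$ to $\mathcal L_n$ defines operators $A_n$ and $H_n$ in the $L^2$-closure of $\mathcal L_n$. This covers Dirichlet truncations along exhaustions and conforming finite element methods. Let $N(T,Z)$ count the eigenvalues of $T$ in $Z$ with algebraic multiplicity.

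**Theorem 3 (visibility and counting).** *Assume (1).*

*(a) Every point of $\sigma(H)$ is visible to $(H_n)$.*

*(b) If $U\subset\mathbb C$ is bounded and open and $Z\subset U$ is compact, there is $C$, independent of $n$, such that*
$$N(A_n,Z)\le N(H_n,U)+C,\qquad N(H_n,Z)\le N(A_n,U)+C.$$

By Chebyshev's inequality, (1) holds for every $W\in L^r$ with $p\le r<\infty$. So Theorem 3 contains the main theorem of [2], and it needs neither a sign condition nor unique continuation. It also allows barriers such as $(\log(2+|x|))^{-1-\varepsilon}$, which lie in no $L^r$ with $r<\infty$.

### Method and credit

The proof of Theorem 3 has parallels with two ideas of Strauss [14]. Truncations of a relatively compact perturbation of a self-adjoint operator are stable at nonreal points of its resolvent set. Eigenvalues in a window can be moved off the real axis by adding $iQ$, where $Q$ is the orthogonal projection onto the corresponding Galerkin eigenvectors.

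Strauss applies this to isolated eigenvalues. A similar lift, which here amounts to deflation, clears a window that may meet the essential spectrum. We then quantify stability off the axis and carry it across the axis by Levinson's log log theorem.

Log log conditions on resolvents, and the ideal $\sum s_j/j<\infty$, go back to Matsaev and Lyubich [8, 11]. Pokrzywa [12] studied abstract compressions of operators with compact imaginary part. We do not claim the abstract role of this ideal as new. Theorems 1(b) and 2 show that its threshold is attained by multiplication operators and ordinary domain truncations.

Our examples use one-sided Fourier series, as in Gasymov [3] and Guillemin–Uribe [4], and potentials holomorphic in a half-plane, as in [5]. The complex deformation is of Aguilar–Combes type [1].

## 2. The example on balls

We repeatedly use the following fact about smooth potentials.

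**(W)** If there are balls with radii $r_k\to\infty$ on which $\sup|q|\to0$, then $[0,\infty)\subset\sigma(H)$.

Indeed, let $y_k$ be their centres, and let $\varphi$ be a normalized smooth function supported in the unit ball. Then $r_k^{-d/2}e^{i\xi\cdot x}\varphi((x-y_k)/r_k)$ is a weakly null Weyl sequence for $|\xi|^2$.

**Proof of Theorem 2(a).** Put $\zeta=x_1+ix_2$. We have $\operatorname{Re}(\rho-\zeta)>1$ and $|\rho-\zeta|\le2\rho\le\rho^2$. Hence
$$0\le V\le2(\log\rho)^{1-\alpha},\qquad0<W<\pi(\log\rho)^{-\alpha}.$$
On the ball of radius $k$ centred at $(t,0,\dots,0)$, with $t>0$, we have $|\rho-\zeta|\le2+3k$. So $q\to0$ uniformly on this ball as $t\to\infty$, and (W) applies.

Uniformly on bounded sets,
$$q=q_0-\frac1{(\log\rho)^\alpha}\sum_{k\ge1}\frac{\zeta^k}{k\rho^k},\qquad q_0=(\log\rho)^{1-\alpha}+\frac{i\pi}{2(\log\rho)^\alpha}.$$
Let $\theta$ be the polar angle in the $(x_1,x_2)$-plane, and let $\Pi_m$ project onto the angular modes $e^{il\theta}$ with $l\le m$. It is an orthogonal projection in both $L^2$ and $H^1_0$ of the ball. By the expansion above, multiplication by $q$ never lowers the mode.

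Let $u$ be an eigenfunction on $\{|x|<R\}$ with eigenvalue $\lambda$, and put $v=\Pi_mu$. The function $q(u-v)$ has only modes above $m$. Testing the eigenvalue equation against $v$ therefore gives
$$\lambda\|v\|^2=\int|\nabla v|^2+\int q|v|^2.\tag{2}$$
For $m<0$, the real part of the right side is at least $m^2R^{-2}\|v\|^2$. Hence $\Pi_mu=0$ for all sufficiently negative $m$.

Choose the least $m$ with $v\ne0$, and normalize $v$. Then $v$ is a single mode, so $|v|^2$ is independent of $\theta$, and (2) becomes
$$\lambda=\int|\nabla v|^2+\int q_0|v|^2.$$
If $\alpha=1$, this gives $\operatorname{Re}\lambda>1$. If $\alpha<1$, then $\operatorname{Im}q_0=\psi(\operatorname{Re}q_0)$, where $\psi(t)=\frac\pi2t^{-\alpha/(1-\alpha)}$ is convex and decreasing. Jensen's inequality gives
$$\operatorname{Im}\lambda\ge\psi\Big(\int\operatorname{Re}q_0\,|v|^2\Big)\ge\psi(\operatorname{Re}\lambda).\qquad\square$$

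## 3. A contour lemma and the example on cubes

Let $\mathbb C_+$ be the open upper half-plane. The *tent* over an interval $(s_-,s_+)$ is
$$\Lambda=\{s+i\gamma(s):s_-\le s\le s_+\},\qquad\gamma(s)=\min(s-s_-,\,s_+-s).$$
On the tent over $(-R,R)$ we have $R/\sqrt2\le|z|\le R$.

**Lemma 4.** *Let $D=D'\times(s_-,s_+)$, where $D'\subset\mathbb R^{d-1}$ is a bounded open cube, omitted if $d=1$. Let $q(x',z)$ be continuous on $\overline{D'}\times\overline{\mathbb C_+}$ and holomorphic in $z\in\mathbb C_+$, with $0\le\operatorname{Im}q\le\eta$. Then*
$$\operatorname{Re}\sigma(H_D)\ge\min_{\overline{D'}\times\Lambda}\operatorname{Re}q-\eta.$$

*Proof.* As $\delta\downarrow0$, the functions $q(x',z+i\delta)$ converge to $q$ uniformly on compact sets. Isolated eigenvalues of finite multiplicity persist under small bounded perturbations. We may therefore assume that $q$ extends, continuously and holomorphically in $z$, to $\operatorname{Im}z>-\delta$.

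Fix an eigenvalue $\lambda$ of $H_D$. It satisfies $0\le\operatorname{Im}\lambda\le\eta$. Let
$$\Theta=\{\theta\in\mathbb C:|\operatorname{Re}\theta|<\tfrac12,\ \operatorname{Im}\theta>-\delta/(s_+-s_-)\}.$$
For $\theta\in\Theta$ put $J(s)=1+\theta\gamma'(s)=1\pm\theta$. Define $T(\theta):H^1_0(D)\to H^{-1}(D)$ by the form
$$t_\theta[u,v]=\int_D\Big(J\,\nabla'u\cdot\nabla'\bar v+J^{-1}\partial_su\,\partial_s\bar v+J\big(q(x',s+\theta\gamma(s))-\lambda\big)u\bar v\Big).$$
This family is holomorphic in $\theta$. Its principal part is coercive, because $\operatorname{Re}J>0$ and $\operatorname{Re}J^{-1}>0$. Its last term is compact.

For real $\theta\in\Theta$, the map $\Phi(x',s)=(x',s+\theta\gamma(s))$ is a bi-Lipschitz bijection of $D$, and
$$t_\theta[u\circ\Phi,v\circ\Phi]=t_0[u,v].$$
So $T(\theta)$ has a nontrivial kernel for all real $\theta\in\Theta$. By the analytic Fredholm theorem, it has one for every $\theta\in\Theta$.

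Take $\theta=i$ and a nonzero $u\in\ker T(i)$. Now $J=1\pm i$ and $|\operatorname{Im}(q-\lambda)|\le\eta$. Therefore
$$0=\operatorname{Re}t_i[u,u]\ge\Big(\min_{\overline{D'}\times\Lambda}\operatorname{Re}q-\operatorname{Re}\lambda-\eta\Big)\|u\|^2.\qquad\square$$

**Proof of Theorem 2(b).** Put $\beta=1-\alpha$ and replace $x_d$ by $z\in\overline{\mathbb C_+}$. Write $b+\log(z+i)=s+i\phi$. Then $s=b+\log|z+i|\ge b\ge1$ and $0<\phi<\pi$. Since $|(s+i\phi)^\beta-s^\beta|\le\pi s^{-\alpha}$,
$$0<\operatorname{Im}q\le\pi s^{-\alpha}\le\pi,\qquad\operatorname{Re}q\ge s^\beta-b^\beta-\pi.$$
On $\mathbb R^d$ we have $s\ge\max\{1,\frac12\log(1+|x|^2)\}$, which gives the bound on $W$. Also $|q|\le b^{-\alpha}|\log(x_d+i)|$. So $q\to0$ as $|x'|\to\infty$, uniformly for bounded $x_d$, and (W) applies.

For $x'\in[-R,R]^{d-1}$ we have $b\le b_R:=\log(e+dR^2)$. For large $R$ and $z$ on the tent over $(-R,R)$, concavity gives
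$$s^\beta-b^\beta\ge\big(b_R+\log(R/\sqrt2)\big)^\beta-b_R^\beta=\big(3^\beta-2^\beta+o(1)\big)(\log R)^\beta.$$
Lemma 4 with $\eta=\pi$ finishes the proof. $\square$

## 4. Proof of Theorem 1(b)

Assume $\int_1^\infty w(r)\,dr/r=\infty$ and fix $M>0$. Since $M$ is arbitrary, it suffices to obtain the lower bound $M-2$. The building block is a wide well of depth $M$ with a small imaginary part.

**Lemma 5.** *For $a\ge1$ and $0<\varepsilon\le1$ there are $g\in C_c^\infty((a,\infty))$, with $0\le g(t)\le\min\{\varepsilon,w(2t)\}$, and a function $f$ holomorphic off $-\operatorname{supp}g$, with the following properties. The restriction of $f$ to $\mathbb C_+$ extends smoothly to $\overline{\mathbb C_+}$. With these boundary values:*

1. *$\operatorname{Im}f(x)=g(-x)$ on $\mathbb R$, and $0\le\operatorname{Im}f\le\varepsilon$ on $\overline{\mathbb C_+}$;*
2. *$|f(z)|\le2M|z|/a$ for $|z|\le a/2$, and $f(z)\to M$ as $|z|\to\infty$;*
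3. *$|f|\le2M+C_0$ on $\mathbb R$, where $C_0$ is an absolute constant.*

*Proof.* The function $v(s)=\min\{\varepsilon,w(2e^{s+1})\}$ is nonincreasing and not integrable at $+\infty$. Put $s_0=1+\log a$, and choose $s_1$ with $\int_{s_0}^{s_1}v=\pi M$. Fix a nonnegative $\varphi\in C_c^\infty((-1,1))$ of integral one, and define
$$g(e^s)=\big(\varphi*(v\mathbf 1_{[s_0,s_1]})\big)(s).$$
Then $g$ has the required support, and $g(e^s)\le v(s-1)$ is the required bound. Moreover,
$$\int_0^\infty g(t)\frac{dt}t=\pi M,\qquad|tg'(t)|\le\|\varphi'\|_1.$$
Set
$$f(z)=\frac1\pi\int_0^\infty g(t)\Big(\frac1t-\frac1{t+z}\Big)dt=\frac1\pi\int_0^\infty\frac z{t+z}\,\frac{g(t)}t\,dt.$$
The Cauchy integral of a test function is smooth up to the boundary. The imaginary part of $f$ is the Poisson integral of $g(-x)$, which proves property 1. The second formula gives property 2, and also $|f(x)|\le M$ for $x\ge0$.

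For $r>0$,
$$\operatorname{Re}f(-r)=\frac1\pi\,\mathrm{p.v.}\!\int_0^\infty\frac{rg(t)/t}{r-t}\,dt.$$
The region $|t-r|\ge r/2$ contributes at most $2M$ in modulus. On $|t-r|<r/2$, the derivative of $rg(t)/t$ is bounded by $4(1+\|\varphi'\|_1)/r$. The principal value over that interval is therefore at most $4(1+\|\varphi'\|_1)$ in modulus. This proves property 3. $\square$

Below, $f_k$ and $g_k$ are given by Lemma 5 with $\varepsilon=2^{-k}$ and $a=a_k$. We set $R_0=1$ and choose the remaining parameters inductively.

### The case $d\ge2$

Given $R_{k-1}$, choose $\chi_k\in C_c^\infty(\mathbb R^{d-1};[0,1])$, supported in $\{x_1>R_{k-1}\}$ and equal to one on a ball of radius $k$. Choose $a_k\ge2k^2$ with $\operatorname{supp}\chi_k\subset\{|x'|<a_k\}$. Then choose $R_k>a_k$ such that
$$|f_j(z)-M|\le1\qquad(j\le k,\ |z|\ge R_k/2).$$
The supports of the $\chi_k$ are disjoint and locally finite. Put
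$$q(x',z)=M+\sum_k\chi_k(x')\big(f_k(z)-M\big).$$

On $\mathbb R^d$ this function is smooth and bounded, and $W=\sum_k\chi_k(x')g_k(-x_d)$. The $k$th term of $W$ has compact support and is at most $2^{-k}$, so $W\to0$ at infinity. On that support $|x'|<a_k<|x_d|$, so
$$0\le W(x)\le w(2|x_d|)\le w(|x|).$$

Where $\chi_k=1$ and $|x_d|\le k$, we have $|q|\le M/k$. Thus (W) applies.

Only $\chi_1,\dots,\chi_n$ are present on the cube $(-R_n,R_n)^d$. Hence $\operatorname{Re}q\ge M-1$ on the corresponding tent. Lemma 4 with $\eta=1$ gives the bound $M-2$.

### The case $d=1$

Here the wells are nested. Let
$$h_k(z)=f_k(z)\quad(k\text{ odd}),\qquad h_k(z)=-\overline{f_k(-\bar z)}\quad(k\text{ even}).$$
Each $h_k$ is holomorphic in $\mathbb C_+$, with $0\le\operatorname{Im}h_k\le2^{-k}$ there. Also $h_k(\infty)=(-1)^{k+1}M$, and $\operatorname{Im}h_k(x)=g_k((-1)^kx)$ on $\mathbb R$.

Given $R_{k-1}$, choose $a_k>2R_{k-1}$ beyond the supports of all earlier $g_j$, and so large that
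$$|h_k(z)|\le2^{-k}\qquad(|z|\le R_{k-1}).$$
Then choose $R_k\ge2R_{k-1}$ such that
$$\sum_{j\le k}|h_j(z)-h_j(\infty)|\le2^{-k}\qquad(|z|\ge R_k/2).$$

Put $q=\sum_kh_k$. On any fixed disc, a tail of this series is a uniformly convergent series of holomorphic functions. So $q$ is smooth on $\overline{\mathbb C_+}$ and holomorphic inside, with $0\le\operatorname{Im}q\le1$. The $g_k$ have disjoint supports, so $0\le W(x)\le w(|x|)$ and $W\to0$ at infinity.

For $R_{k-1}\le|x|\le R_k$ we have $|q(x)|\le M+2+|h_k(x)|$. By property 3, $q$ is bounded on $\mathbb R$.

For $z\in\overline{\mathbb C_+}$ with $R_k/2\le|z|\le R_k$, our choices give
$$|q(z)|\le2^{1-k}\quad(k\text{ even}),\qquad|q(z)-M|\le2^{1-k}\quad(k\text{ odd}).$$
The first estimate and (W) give $[0,\infty)\subset\sigma(H)$. The second and Lemma 4 give $\operatorname{Re}\sigma(H_{(-R_k,R_k)})\ge M-2$ for all odd $k$. This proves Theorem 1(b). $\square$

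**Remark (the half-line).** Invisibility also occurs on $(0,\infty)$, the setting of [9]. Choose $a_k\ge2k^2$ so that the $g_k$ have disjoint supports. Choose $b_k\ge4b_{k-1}$ so large that $\operatorname{supp}g_k\subset(0,b_k/3)$ and $|f_k(z)-M|\le2^{-k}$ for $|z|\ge b_k/3$. Put
$$q(z)=M+\sum_k\big(f_k(z-b_k)-M\big).$$
The discs $|z-b_k|<b_k/3$ are disjoint. Hence $q$ is smooth and bounded on $\mathbb R$, $0\le W\to0$, and $|\{W>y\}|\le|\{w>y\}|$ for all $y>0$. By dominated convergence, $\sup_{|x-b_k|\le k}|q(x)|\to0$, so $[0,\infty)\subset\sigma(H)$. The tent over $(0,2b_n)$ avoids all the discs, so Lemma 4 gives $\operatorname{Re}\sigma(H_{(0,2b_n)})\ge M-2$.

## 5. Stability across the real axis

Fix a nonincreasing sequence $\kappa_j\ge0$ with $\sum_j\kappa_j/j<\infty$. Let $\mathcal C(\kappa)$ be the class of operators $B+K$, on any Hilbert space, where $B$ is bounded and self-adjoint and $K$ is compact with singular values $s_j(K)\le\kappa_j$. This class is closed under adjoints and under compression to closed subspaces.

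Put $\nu(y)=\#\{j:\kappa_j>y\}$. Then
$$\int_0^\infty\log(1+\nu(y))\,dy=\sum_j\kappa_j\log(1+1/j)<\infty.\tag{3}$$

We use the following classical result [7, Theorem XLIII], [6, Chapter VII].

**Levinson's theorem.** *Let $m:(0,\infty)\to[e,\infty)$ be nonincreasing, with $\int_0^1\log\log m(t)\,dt<\infty$. Let $U\subset\mathbb C$ be open. The holomorphic functions on $U$ that satisfy $|f(z)|\le m(|\operatorname{Im}z|)$ for nonreal $z$ are uniformly bounded on each compact subset of $U$.*

It is usually stated for rectangles symmetric about $\mathbb R$; this form follows by a finite covering.

**Proposition 6.** *Let $U\subset\mathbb C$ be open and $Z\subset U$ compact. There is $C=C(\kappa,U,Z)$ such that every $G\in\mathcal C(\kappa)$ with $\sigma(G)\cap U=\varnothing$ satisfies $\|(G-z)^{-1}\|\le C$ on $Z$.*

*Proof.* Choose a bounded open $U_1\supset Z$ with $\overline{U_1}\subset U$. Put
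$$r_0=\min\{1,\operatorname{dist}(U_1,\mathbb C\setminus U)\},\qquad t_0=1+2\kappa_1+\sup_{U_1}|\operatorname{Im}z|.$$
Fix $z\in U_1$ with $\operatorname{Im}z>0$; the lower half-plane is treated by taking adjoints. Let $y=\min\{\operatorname{Im}z,r_0\}$ and $\ell=\nu(y/4)$.

By the singular value decomposition, $G=B+K_0+\Phi\Psi$, where $\|K_0\|\le y/4$ and the last term factors through $\mathbb C^\ell$, with $\|\Phi\|\le1$ and $\|\Psi\|\le\kappa_1$. For $\operatorname{Im}\zeta\ge y/2$, the operator $R(\zeta)=(B+K_0-\zeta)^{-1}$ satisfies
$$\|R(\zeta)\|\le(\operatorname{Im}\zeta-y/4)^{-1}\le4/y.$$

The $\ell\times\ell$ matrix $T(\zeta)=I+\Psi R(\zeta)\Phi$ has norm at most $b:=1+4\kappa_1/y$. At $\zeta_0=\operatorname{Re}z+it_0$ we have $\|T(\zeta_0)-I\|\le1/2$. Consequently
$$v(\zeta)=\ell\log b-\log|\det T(\zeta)|$$
is nonnegative and superharmonic for $\operatorname{Im}\zeta>y/2$, and $v(\zeta_0)\le\ell\log(2b)$. If $\ell=0$, take $v=0$.

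Where $T$ is invertible,
$$(G-\zeta)^{-1}=R-R\Phi T^{-1}\Psi R,\qquad\|T^{-1}\|\le b^{\ell-1}/|\det T|.$$
It follows that
$$\log\|(G-\zeta)^{-1}\|\le\log(8/y)+v(\zeta).\tag{4}$$

Let $\Delta$ be the open disc with centre $z$ and radius $y/2$. Let $\Delta_0$ be the open disc with centre $\zeta_0$ and radius $t_0-y/2$. Then $\Delta\subset U$ and $\Delta\subset\Delta_0\subset\{\operatorname{Im}\zeta>y/2\}$. The left side of (4) is subharmonic on $U$, while
$$\int_\Delta v\le\int_{\Delta_0}v\le|\Delta_0|\,v(\zeta_0).$$
Averaging (4) over $\Delta$ therefore gives
$$\log\|(G-z)^{-1}\|\le\log\frac8y+\Big(\frac{2t_0}y\Big)^2\ell\log(2b)\le C'y^{-3}\big(1+\nu(y/4)\big),$$
where $C'\ge1$ depends only on $\kappa_1$ and $t_0$.

By (3), the logarithm of the last expression is integrable at $y=0$. Apply Levinson's theorem on $U_1$ to the functions $\langle(G-z)^{-1}u_1,u_2\rangle$, with $u_1,u_2$ unit vectors. $\square$

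Next we handle windows that do contain eigenvalues.

**Proposition 7.** *Let $U$ be bounded and open with $0\notin\overline U$, and let $Z\subset U$ be compact. Let $G=B+K$ and $G'=B+K'$, where $B$ is compact and self-adjoint and $s_j(K),s_j(K')\le\kappa_j$. Then*
$$N(G,Z)\le N(G',U)+C(\kappa,U,Z).$$

*Proof.* Choose a cycle $\Gamma$ in $U\setminus Z$ with winding number one about $Z$ and zero about $\mathbb C\setminus U$. All constants below depend only on $\kappa$, $U$, $Z$ and $\Gamma$.

Let $X$ be the sum of the root subspaces of $G$ for eigenvalues in $Z$. The restriction $G|_X$ belongs to $\mathcal C(\kappa)$ and has spectrum in $Z$. By Proposition 6, $S(z)=(G|_X-z)^{-1}$ satisfies $\|S(z)\|\le C_1$ on $\Gamma$.

Let $Q$ be the orthogonal projection onto the sum of the root subspaces of $G'$ for eigenvalues in $U$. Put $P=I-Q$, choose $\tau>\operatorname{diam}U$, and define
$$L=G'+i\tau Q.$$
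Since $\operatorname{Ran}Q$ is invariant under $G'$, the operator $L$ is block upper triangular with respect to $\operatorname{Ran}Q\oplus\operatorname{Ran}P$. Its first diagonal block has spectrum in $U+i\tau$, which misses $U$. Its second, $G'_P=PG'|_{\operatorname{Ran}P}$, is similar to the restriction of $G'$ to the complementary Riesz subspace, so its spectrum also misses $U$.

Thus $L$ has no spectrum in $U$. The function
$$F(z)=P(L-z)^{-1}=(G'_P-z)^{-1}P$$
is holomorphic on $U$, and $F(z)Q=0$. Since $G'_P\in\mathcal C(\kappa)$, Proposition 6 gives $\|F(z)\|\le C_2$ on $\Gamma$, whatever the rank of $Q$.

For $u\in X$,
$$(L-z)S(z)u=u+(K'-K+i\tau Q)S(z)u.$$
Apply $F(z)$ and integrate over $\Gamma$. Since $\oint F\,dz=0$ and $\oint S(z)u\,dz=-2\pi iu$, we obtain
$$Pu=-\frac1{2\pi i}\oint_\Gamma F(z)(K'-K)S(z)u\,dz.$$
Hence every $u\in X\cap\ker Q$ satisfies
$$\|u\|\le C_3\max_{z\in\Gamma}\|(K'-K)S(z)u\|.\tag{5}$$

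Choose $r\in\mathbb N$ and $h>0$ with $2C_3(\kappa_{r+1}C_1+\kappa_1C_1^2h)<1$. Let $z_1,\dots,z_k$ be an $h$-net of $\Gamma$. There is an operator $E$ of rank at most $2r$ with $\|K'-K-E\|\le2\kappa_{r+1}$.

Suppose $u\in X\cap\ker Q$ and $ES(z_l)u=0$ for all $l$. Since $\|S(z)-S(z_l)\|\le C_1^2|z-z_l|$,
$$\max_{z\in\Gamma}\|(K'-K)S(z)u\|\le2(\kappa_{r+1}C_1+\kappa_1C_1^2h)\|u\|.$$
Then (5) forces $u=0$. So $\dim(X\cap\ker Q)\le2rk$, and $\dim X\le\operatorname{rank}Q+2rk$. $\square$

## 6. Proofs of Theorems 3 and 1(a)

We use two standard estimates for operators $f(x)g(-i\nabla)$ on $L^2(\mathbb R^d)$ [13, Theorems 4.1 and 4.2]. Here $\mathfrak S_r$ and $\mathfrak S_{r,\infty}$ are the Schatten and weak Schatten classes.

- For $2\le r<\infty$, $\|f(x)g(-i\nabla)\|_{\mathfrak S_r}\le C\|f\|_r\|g\|_r$.
- If $2<r<\infty$, $f\in L^r$ and $g\in L^{r,\infty}$, then $f(x)g(-i\nabla)\in\mathfrak S_{r,\infty}$.

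Add a constant to $V$ so that $V\ge0$, and extend $W$ by zero to $\mathbb R^d$.

**Step 1: singular values of the barrier.** Let $T=|W|^{1/2}(1-\Delta)^{-1/2}$. For $0<y<1$, split $T=T'+T''+T'''$ by restricting $W$ to the sets
$$\{|W|>1\},\qquad\{y/2<|W|\le1\},\qquad\{|W|\le y/2\}.$$

The first condition in (1) gives $T'\in\mathfrak S_{2d}$. For $d\le2$ this follows from the first estimate with $r=2p$, where we may assume $p\le2$. For $d\ge3$ it follows from the second estimate with $r=d$.

The first estimate also gives $\|T''\|_{\mathfrak S_{2d}}^{2d}\le C\mu(y/2)$, and clearly $\|T'''\|^2\le y/2$. The three pieces have orthogonal ranges, so $T^*T$ has no cross terms. It follows that $T$ is compact and
$$\#\{j:s_j(T)^2>y\}\le Cy^{-d}\big(1+\mu(y/2)\big).$$
The second condition in (1), and the identity in (3) applied to the sequence $s_j(T)^2$, now give
$$\sum_j s_j(T)^2/j<\infty.\tag{6}$$

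**Step 2: passage to resolvents.** The self-adjoint operators $(1-\Delta)^{1/2}(c-\Delta)^{-1/2}$ tend strongly to zero as $c\to\infty$. Since $T$ is compact, we can fix $c\ge1$ such that
$$\int|W||u|^2\le\tfrac12\big(\|\nabla u\|^2+c\|u\|^2\big)\qquad(u\in H^1(\mathbb R^d)).$$
The form of $H+c$ is then bounded and coercive on $\mathcal Q$. The spectra of $H$, $H_n$ and $A_n$ lie in $\{\operatorname{Re}\lambda\ge-c/2\}$.

Put $B_n=(A_n+c)^{-1}$ and $G_n=(H_n+c)^{-1}$, extended by zero on the orthogonal complement of $\mathcal L_n$ in $L^2(\Omega)$. Both are compact. Let
$$T_n=|W|^{1/2}B_n^{1/2},\qquad Y_n=T_n^*\,(iW/|W|)\,T_n,$$
where $W/|W|$ is taken to be zero on $\{W=0\}$. Then $\|Y_n\|\le1/2$. Since $(1-\Delta)^{1/2}B_n^{1/2}$ is a contraction into $L^2(\mathbb R^d)$, we have $s_j(T_n)\le s_j(T)$. Hence $s_{2j-1}(Y_n)\le s_j(T)^2$.

By the definition of the forms, $G_n=B_n^{1/2}(I+Y_n)^{-1}B_n^{1/2}$. Therefore
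$$G_n-B_n=-B_n^{1/2}Y_n(I+Y_n)^{-1}B_n^{1/2},$$
and so
$$s_j(G_n-B_n)\le\kappa_j:=2s_{\lceil j/2\rceil}(T)^2.$$
This sequence does not depend on $n$, and $\sum_j\kappa_j/j<\infty$ by (6).

Let $G=(H+c)^{-1}$. Céa's lemma, applied to the coercive form and to its adjoint, gives $G_n\to G$ and $G_n^*\to G^*$ strongly.

**Step 3: visibility.** Put $\phi(\lambda)=(\lambda+c)^{-1}$. Suppose $\lambda\in\sigma(H)$ is not visible. Along a subsequence, $\sigma(H_n)$ then misses a fixed open disc $\Delta$ centred at $\lambda$, of radius less than $c/4$. So $\sigma(G_n)$ misses $\phi(\Delta)$.

With $z=\phi(\lambda)$, Proposition 6 gives $\|(G_n-z)^{-1}\|\le C$ along this subsequence. Taking strong limits,
$$\|u\|\le C\|(G-z)u\|,\qquad\|u\|\le C\|(G-z)^*u\|\qquad\text{for all }u.$$
Thus $G-z$ is invertible, which contradicts $\lambda\in\sigma(H)$. This proves Theorem 3(a).

**Step 4: counting.** Intersecting $Z$ with $\{\operatorname{Re}\lambda\ge-c/2\}$ and $U$ with $\{\operatorname{Re}\lambda>-3c/4\}$ changes none of the counts. After this, $\phi(U)$ is bounded and open, and its closure avoids zero. Apply Proposition 7 to $\phi(Z)\subset\phi(U)$, first with the pair $(B_n,G_n)$ and then with $(G_n,B_n)$. This proves Theorem 3(b). $\square$

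**Proof of Theorem 1(a).** Let $r(y)$ be the length of the interval $\{r\ge0:w(r)>y\}$. Then $\mu(y)\le C_d\,r(y)^d$. By Tonelli's theorem,
$$\int_0^\infty\log^+r(y)\,dy=\int_1^\infty w(r)\,\frac{dr}r<\infty.$$
Since $W$ is also bounded, both conditions in (1) hold, and Theorem 3(a) applies. $\square$
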